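\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite,enumitem,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}

\title{Global Dynamics of a Macroeconomic Model with Hysteresis Stop Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze the four-dimensional piecewise linear macroeconomic model with sticky expectations and interest rate smoothing proposed by Arnold et al. Under an explicit angle condition, stability of the frictionless linear model implies that every trajectory converges exponentially to an equilibrium. The condition is sharp at every even resonance. It holds automatically in a range containing the usual calibration, where we obtain the exact boundary of global stability. Heterogeneity changes the picture: mixing two types of agents, each of which alone gives a globally stable economy, can create an attracting invariant circle with an irrational rotation number.
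\end{abstract}

\section{Introduction}

The {\em stop} operator describes a variable that follows the increments of its input for as long as it stays within prescribed bounds. It goes back to Prandtl's work on plasticity \cite{prandtl}, and weighted sums of stops are among the basic models of hysteresis \cite{KP}. In economics, the complementary {\em play} operator represents an expectation that is revised only when it has drifted too far from the observed value.

A feedback loop containing such an operator has a continuum of equilibria, and the first question is whether every trajectory settles at one of them. Frequency criteria give sufficient conditions \cite{BY,PHH,rantzer}. Exact answers are harder to obtain. Even for memoryless nonlinearities, the Zames--Falb criterion \cite{ZF,WB} is not necessary \cite{Kh}, while stability of all the associated linear systems is not sufficient, already for second order discrete time systems \cite{HCS}.

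Arnold, Begun, Gurevich, Kwame, Lamba and Rachinskii \cite{A} obtained the bifurcation diagram of a planar map with a stop; its chaotic regime was studied in \cite{BKR}. That map was a prototype for a four-dimensional macroeconomic model. They explored the model numerically, reported convergent, periodic and apparently quasiperiodic motions, and left its analysis open. Two later papers \cite{KKLR,KLR} removed interest rate smoothing from the model, expecting this not to affect their main qualitative observations. For the reduced model, Krej\v{c}\'{\i}, Lamba and Rachinskii \cite{KLR} proved that the Taylor principle implies convergence of all trajectories, both for one agent and for many. We know of no global stability theorem for the full model.

Here we treat the full model. For one representative agent, we show that an inequality between three angles turns linear stability into global stability. In an explicit range of parameters this determines the region of global stability up to its boundary. Where the inequality is reversed, resonances produce stable cycles. For several agents we find an additional threshold, which the reduced model does not have. Beyond it, an attracting invariant circle can appear.

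Section \ref{sec:main} states the results. Section \ref{sec:disc} relates them to earlier work and lists what remains open. The proofs occupy Section \ref{sec:proofs}.

\section{Main results}\label{sec:main}

The output gap $y_n$, the inflation rate $u_n$ and the interest rate $v_n$ satisfy
\begin{equation}\label{model}
\begin{cases}
y_n=y_{n-1}-a(v_n-\sigma_n)+f_n^1,\\
u_n=b_1\sigma_n+(1-b_1)u_{n-1}+b_2y_n+f_n^2,\\
v_n=c_1u_n+c_2y_n+c_3v_{n-1}+f_n^3,
\end{cases}
\end{equation}
where $a,b_2,c_1,c_3>0$, $c_2\ge0$, $0\le b_1<1$, and $f_n\in\mathbb R^3$ is an exogenous shock. The coefficient $c_3$ measures interest rate smoothing. The expected inflation is $\sigma_n=u_n-s_n$, where
\begin{equation}\label{stop}
s_n=\sum_i\mu_i s_n^i,\qquad s_n^i=\Phi_{\rho_i}(s_{n-1}^i+u_n-u_{n-1}),
\end{equation}
and $\Phi_\rho$ is the projection onto $[-\rho,\rho]$. A {\em population} is a finite list of shares $\mu_i>0$ with sum $1$ and thresholds $\rho_i\ge0$. The model of \cite{A} has one agent. The {\em frictionless} model, with $s_n=0$, is linear. Shocks are absent unless stated otherwise.

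Introduce the parameters
\[
\nu=\frac{1-c_3}{c_3},\quad b=\frac{b_1}{1-b_1},\quad
\eps=\frac{ab_2}{1-b_1},\quad q=\frac{ac_2}{c_3},\quad \kappa=\frac{\eps c_1}{c_3}.
\]
They can take any values with $\nu>-1$, $b,q\ge0$ and $\eps,\kappa>0$. Let $w$ be the backward shift and $\delta=1-w$. With $\tilde y=b_2y/(1-b_1)$ and $\tilde v=\eps v$, system \eqref{model} becomes
\begin{equation}\label{normal}
\delta u=\tilde y-bs,\qquad \delta\tilde y=\eps(u-s)-\tilde v,\qquad
\delta\tilde v=\kappa u+q\tilde y-\nu\tilde v.
\end{equation}
Elimination gives $P(\delta)u+Q(\delta)s=0$, where
\[
P=(\delta^2-\eps)(\delta+\nu)+q\delta+\kappa,\qquad
Q=b(\delta^2+\nu\delta+q)+\eps(\delta+\nu).
\]
We regard $\delta$ also as a complex variable. The frictionless model has the multipliers $1/(1-\delta_j)$, where $\delta_j$ are the zeros of $P$. It is therefore asymptotically stable if and only if $P$ has no zeros in the disc
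\[
\D=\{\delta:\ |\delta-1|\le1\}.
\]
Put $E=\eps+b\nu$ and $H=\nu q-\kappa$. In the original parameters,
\[
P(0)>0\iff c_1+c_3>1,\qquad H>0\iff (1-b_1)(1-c_3)c_2>b_2c_1c_3.
\]
The first inequality is the Taylor principle in the presence of smoothing.

Assume that $P(0)>0$. If $H>0$, then all zeros of $P$ have negative real parts. Otherwise $P$ has one negative zero $-m$ and two zeros with nonnegative real parts. We say that the {\em angle condition} holds if either $H>0$, or these two zeros are nonreal and the one with positive imaginary part, $\delta_0$, satisfies
\begin{equation}\label{angle}
\arg Q(\delta_0)+\frac\pi2<2\arg\delta_0+\arg(\delta_0+m).
\end{equation}
All three arguments are taken in $(0,\pi)$; see \eqref{Q0} below.

Write $Z_n=(y_n,u_n,v_n)$. Every admissible value $s$ determines an equilibrium value $Z^*(s)$. We call the model {\em globally stable} if there are $C>0$ and $\vartheta\in(0,1)$, independent of the shares and thresholds, such that for all initial states and all shocks
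\begin{equation}\label{GS}
|Z_n-Z_{n-1}|\le C\Bigl(\vartheta^n|Z_0-Z^*(s_0)|+\sum_{k=1}^n\vartheta^{n-k}|f_k-f_{k-1}|\Bigr),\qquad f_0=0.
\end{equation}
Since $|s_n^i-s_{n-1}^i|\le|u_n-u_{n-1}|$, it follows that without shocks each trajectory converges exponentially to an equilibrium, and each equilibrium is Lyapunov stable.

\begin{theorem}\label{T1}
\leavevmode
\begin{enumerate}[label=\rm(\emph{\alph*})]
\item\label{ca} Suppose that $P(0)>0$, that $P$ has no zeros in $\D$, and that the angle condition holds. Then the model with one agent is globally stable.
\item\label{cb} Suppose in addition that either $\nu>0$ and $\eps\le\nu^2$, or $H>0$ and
\begin{equation}\label{pop}
4EH\ge b(\eps-\nu^2)^2.
\end{equation}
Then the model is globally stable for every population.
\item\label{cc} Let $c_2\ge0$ be arbitrary and let
\begin{equation}\label{box}
b_1\le\tfrac12,\qquad c_1\le\tfrac32,\qquad c_3\le1,\qquad ab_2\le\tfrac1{20}.
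\end{equation}
Then $P(1)>0$. If $P$ has no zeros in $\D$, then the other hypotheses of \ref{ca} hold automatically.
\item\label{cd} If $P(1)>0$ and $P$ has a zero in the interior of $\D$, then for every population there are unbounded trajectories.
\end{enumerate}
\end{theorem}

\begin{remark}
In the range \eqref{box}, excluding parameters for which $P$ vanishes on $\partial\D$, three properties of the model with one agent are equivalent: the frictionless model is stable; all trajectories are bounded; all trajectories converge to equilibria.
\end{remark}

The next theorem shows that \eqref{angle} cannot be relaxed at the even resonances on the boundary of linear stability.

\begin{theorem}\label{T2}
Let $N\ge4$ be even. Suppose that $P(0)>0$, that $P$ vanishes at $\delta_0=1-e^{-2\pi i/N}$, and that \eqref{angle} is strictly reversed. Then there are arbitrarily close parameters for which the frictionless model is asymptotically stable and the model with one agent, $\rho>0$, has an asymptotically stable $N$-periodic orbit.

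For every even $N\ge4$ this occurs with $c_3=1/2$ and with all the equilibria with $|s|<\rho$ locally stable.
\end{theorem}

System \eqref{normal} is the implicit Euler scheme with step $1$ for a differential equation. The scheme with step $h$, that is, the same economy with a period of length $h$, is again system \eqref{normal}, with the parameters
\begin{equation}\label{scale}
(h\nu,\ hb,\ h^2\eps,\ h^2q,\ h^3\kappa).
\end{equation}
The inequalities $P(0)>0$, $H>0$, $\eps\le\nu^2$ and \eqref{pop} do not depend on $h$. For short periods, the extra assumption in case \ref{cb} is sharp.

\begin{theorem}\label{T3}
Suppose that $P(0)>0$, $H>0$, $\eps>\nu^2$, and that \eqref{pop} fails. Let $h>0$ be sufficiently small. Then arbitrarily close to the point \eqref{scale} there are parameters with the following properties. Consider a share $\mu$ of agents with threshold $\rho>0$ and a share $1-\mu$ with threshold $0$.
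\begin{enumerate}[label=\rm(\emph{\alph*})]
\item For $\mu=0$ and for $\mu=1$ the model is globally stable.
\item For some $\mu\in(0,1)$ it has an attracting invariant Lipschitz circle, on which it acts as a homeomorphism with an irrational rotation number. An attracting circle exists for all nearby parameters as well.
\end{enumerate}
\end{theorem}

The hypotheses hold, for example, for $(\nu,b,\eps,q,\kappa)=(1,1,3,4,3.9)$.

\section{Discussion}\label{sec:disc}

The calibration used in \cite{KKLR} is $(a,b_1,b_2,c_1,c_2)=(0.2,0.5,0.05,1.5,0.5)$. It satisfies \eqref{box} for every $c_3\le1$. The zeros of $P$ enter $\D$ when $c_3^2+6c_3=6.105$, that is, at $c_3\approx0.8865$. Below this value the economy with one agent is globally stable, however sticky that agent is. Above it, large disturbances grow without bound. For $c_3\le0.876$, global stability holds for every population.

Without smoothing, one agent and many agents obey the same stability condition \cite{KLR}. Theorem \ref{T3} shows that this is special to $c_3=0$. With smoothing, the representative agent can hide self-sustained oscillations of the population it represents. Theorem \ref{T3} also shows that case \ref{ca} of Theorem \ref{T1} cannot follow from any criterion that holds for all weighted sums of stops.

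Solving \eqref{model} for $Z_n$ gives a formula containing the current value $s_n$. The explicit form displayed in \cite{A} contains the previous value instead, and the difference matters. The first numerical example there has $a=0.99$, $(b_1,b_2)=(0.76,0.9)$ and $(c_1,c_2,c_3)=(1.4,9.7,0.025)$, and shows a $2$-cycle. These values give $P(0)>0$ and $H>0$, so \eqref{model} has no such cycle. The delayed system does have one, because $Q(2)>P(2)>0$. Our results concern \eqref{model}, whose timing is also that of \cite{KKLR,KLR}.

The proof of Theorem \ref{T1} uses multipliers of Zames--Falb type \cite{ZF,WB}, with exponential weights in the spirit of \cite{BLR}. Two of the three test points in Lemma \ref{L1} already appear in \cite{KLR}. The main task is to construct a multiplier for every parameter value covered by the theorem; Barabanov's solution of the third order Kalman problem \cite{Bar} is a precedent for a result of this kind. The cycles of Theorem \ref{T2} are related to the periodic counterexamples of \cite{SC}. The circle of Theorem \ref{T3} is born in a center bifurcation, studied for planar maps in \cite{SG}; see also \cite{SM}. Lemmas \ref{L1} and \ref{L3} apply to linear parts of any order.

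Three questions remain open. We do not determine the exact region of global stability where the angle condition fails. We do not prove that the circle map in Theorem \ref{T3} is conjugate, rather than only semiconjugate, to a rotation. Finally, we do not know whether \eqref{model} can have an attracting circle when all agents have the same threshold.

\section{Proofs}\label{sec:proofs}

We begin with a stability criterion. It is applied in Sections \ref{s:pos} and \ref{s:neg} to prove cases \ref{ca} and \ref{cb} of Theorem \ref{T1}. The other cases are treated in Section \ref{s:box}, and Theorems \ref{T2} and \ref{T3} in Sections \ref{s:cycle} and \ref{s:circle}.

Put $B=b+\nu$, $p_1=q-\eps$, $p_0=\kappa-\eps\nu$ and $q_0=bp_1+\eps B$. Then
\[
P=\delta^3+\nu\delta^2+p_1\delta+p_0,\qquad Q=b\delta^2+E\delta+q_0,\qquad H=\nu p_1-p_0.
\]
Let $T=1+Q/P$. The polynomial $P+Q=(\delta+b)(\delta^2+\nu\delta+q)+\kappa$ is positive at $0$ and at $1$. If $P(1)>0$, then \eqref{model} can be written as
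\begin{equation}\label{explicit}
Z_n=\Lambda Z_{n-1}+As_n+A'f_n,
\end{equation}
and the coefficient of $s_n$ in $u_n$ is $1-T(1)<1$. The resulting equation for $u_n$ is strictly monotone, so each step has a unique solution.

A rational function without poles in $\D$ acts on sequences through its power series in $w$. On $\partial\D$ we have $|w|=1$ and $\delta+\bar\delta=|\delta|^2$.

\begin{lemma}\label{L1}
Let $T$ be any real rational function without poles in $\D$, with $T(0)>0$ and $T(1)>0$. Let the stops \eqref{stop} be driven by an input satisfying
\begin{equation}\label{loop}
\delta u=\phi-(T-1)e,\qquad e=\delta s,
\end{equation}
where $\phi$ and all increments vanish for $n\le0$. Suppose that for some $\alpha>0$, $\beta\ge0$ and $c>0$ the function
\begin{equation}\label{F}
F=\frac{\delta+\alpha}{\delta+\beta}\,\delta T\qquad\text{satisfies}\qquad \Re F\ge c|\delta|^2\ \text{ on }\partial\D.
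\end{equation}
If there is only one stop, or if $\alpha\ge\beta$, then
\[
|e_m|^2\le C\sum_{n=1}^m\vartheta^{m-n}|\phi_n|^2,
\]
where $C$ and $\vartheta<1$ do not depend on the shares and thresholds.
\end{lemma}

\begin{proof}
For $\eta\ge0$ put
\[
K_\eta=\frac{\alpha\beta}{\delta+\eta}+(1+\alpha)-(1+\beta)w^{-1}.
\]
On $\partial\D\setminus\{0\}$ we have $T\overline{K_0}=|\delta+\beta|^2F/|\delta|^2$. The real part of this function is bounded below by a positive constant; for $\beta=0$ use also $F(0)=\alpha T(0)>0$. The function $j=\Re(\delta T)/|\delta|^2$ is bounded there, and
\[
\Re\frac{T}{\bar\delta+\eta}-\Re\frac T{\bar\delta}
=\eta\,\frac{\Re T-j(|\delta|^2+\eta)}{|\delta+\eta|^2}.
\]
For small $\eta$ this is positive in a fixed neighborhood of $\delta=0$, and elsewhere it tends to zero uniformly. Hence $K=K_\eta$ satisfies $\Re(T\overline K)>0$ on $\partial\D$ for small $\eta>0$. If $\alpha\ge\beta$, then \eqref{F} also holds with $T$ replaced by $1$, because then $F=\delta+(\alpha-\beta)\delta/(\delta+\beta)$. In this case we can therefore assume that $\Re K>0$ as well.

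Put $e^i=\delta s^i$ and $d^i=\delta u-e^i$. The definition of the stop gives $d_n^i(s_n^i-z)\ge0$ for all $|z|\le\rho_i$. Now
\[
(Ke^i)_n=\alpha\beta(s_n^i-\hat s_n^i)+(1+\alpha)(s_n^i-s_{n-1}^i)+(1+\beta)(s_n^i-s_{n+1}^i),
\]
where $\hat s^i=\eta(\delta+\eta)^{-1}s^i$ is a weighted average of present and past values. Thus $d_n^i(Ke^i)_n\ge0$. With $g^i=e^i-e$ we have $\sum\mu_ig^i=0$ and $d^i=\phi-Te-g^i$. Averaging over $i$ gives
\begin{equation}\label{iqc}
(Te)_n(Ke)_n+\sum_i\mu_i\,g_n^i(Kg^i)_n\le\phi_n(Ke)_n\qquad\text{for all }n.
\end{equation}

Fix $m$. By causality we may set $\phi_n=0$ for $n>m$. Let $W$ be multiplication by $W_n=\vartheta^{|n-m|/2}$. The sequences $e^i$ are bounded, so $We^i\in\ell^2$. For a convolution $S=\sum S_lw^l$ with exponentially decaying coefficients,
\[
\|WSW^{-1}-S\|\le\sum_l|S_l|(\vartheta^{-|l|/2}-1)\to0\quad\text{as }\vartheta\to1.
\]
Multiply \eqref{iqc} by $W_n^2$ and sum over $n$. By Parseval's identity, for $\vartheta$ close to $1$ the first term contributes at least $c'\|We\|^2$ with $c'>0$. The second contribution is nonnegative, and is zero for one stop. The right side is at most $C\|W\phi\|\,\|We\|$. Hence $|e_m|\le\|We\|\le C'\|W\phi\|$.
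\end{proof}

If $P$ has no zeros in $\D$, then $\Lambda$ has spectral radius less than $1$. Taking increments in \eqref{explicit} gives \eqref{loop}, with $|\phi_n|$ bounded by the right side of \eqref{GS}. Lemma \ref{L1} gives a bound of the same form for $e$, and hence for $\delta Z$. So cases \ref{ca} and \ref{cb} reduce to finding $\alpha$ and $\beta$ that satisfy \eqref{F}, with $\alpha\ge\beta$ in case \ref{cb}.

We use the variable $\xi=1/\delta$, in which $\D$ is the half-plane $\Re\xi\ge1/2$.

\begin{lemma}\label{L2}
Let $0\le k<1$, and let $F$ be a rational function of $\xi$, bounded at infinity and without poles in $\Re\xi>k/2$. Suppose that on the line $\Re\xi=k/2$ it has at least one pole, that all its poles there are simple with positive residues, and that $\Re F\ge0$ at the other points of this line. Then $\Re F\ge c|\delta|^2$ on $\partial\D$ for some $c>0$.
\end{lemma}

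\begin{proof}
The principal parts $\varrho_j/(\xi-\xi_j)$ at these poles are purely imaginary on the line. Subtracting them and applying the minimum principle, we obtain on $\partial\D$
\[
\Re F\ge\Re\frac{\varrho_1}{\xi-\xi_1}=\frac{\varrho_1(1-k)|\delta|^2}{2|1-\xi_1\delta|^2}.\qedhere
\]
\end{proof}

\subsection{Cases \ref{ca} and \ref{cb}, $H>0$}\label{s:pos}

Here $\nu,p_1,p_0>0$. For any $\alpha,\beta>0$, the function $F$ has no poles with $\Re\delta\ge0$, and it has the residue $1$ at $\xi=0$. By Lemma \ref{L2} with $k=0$, it suffices to show that $\Re F\ge0$ for $\delta=i\omega$. Put
\[
X=\omega^2,\qquad t=X-p_1,\qquad R=H+\nu t=\nu X-p_0,
\]
so that $P=-R-i\omega t$.

\paragraph*{1} Take $\alpha=\nu$ and $\beta=\eps B/E$. Then
\[
P=(\delta+\nu)(\delta^2+p_1)-H,\qquad Q=b(\delta^2+p_1)+E(\delta+\beta),
\]
and consequently
\[
F=\frac{\delta(\delta+B)}{\delta+\beta}+\frac{E\,\delta(\delta+\nu)}{P}+\frac{bH\delta}{(\delta+\beta)P}.
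\]
Since $B-\beta=Bb\nu/E$, taking real parts gives
\[
\frac{(X+\beta^2)|P|^2}{X}\Re F=\frac{Bb\nu}{E}(R^2+Xt^2)+EH(X+\beta^2)-bH(R+\beta t).
\]
We have $EX\ge b\nu X\ge bR$, which settles the case $t\le0$. If $t>0$, then $\nu X\ge R\ge H$, and the remaining negative term is controlled by
\[
\frac{Bb\nu}{E}Xt^2+EH\beta^2\ge2\beta t\sqrt{Bb\nu XH}\ge 2bH\beta t.
\]
This proves case \ref{ca}. Moreover, $\alpha-\beta=b(\nu^2-\eps)/E$, so it proves case \ref{cb} when $\eps\le\nu^2$.

\paragraph*{2} If \eqref{pop} holds, take $\alpha=\beta=1$. Then
\[
\frac{|P|^2}{X}\Re F=bt^2-b(\eps-\nu^2)t+EH\ge0 .
\]

\subsection{Cases \ref{ca} and \ref{cb}, $H\le0$}\label{s:neg}

Put $x_0=|\delta_0|^2$ and $k=2\Re\delta_0/x_0$. Since $\delta_0\notin\D$, we have $0\le k<1$. Comparing coefficients in $P=(\delta+m)(\delta^2-kx_0\delta+x_0)$ gives
\begin{equation}\label{coef}
\nu=m-kx_0,\qquad p_1=x_0(1-km),\qquad p_0=mx_0,
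\end{equation}
and hence
\begin{equation}\label{Q0}
Q(\delta_0)=(\eps+bm)\delta_0+\eps B-bmkx_0.
\end{equation}
Denote $\theta=\arg\delta_0$, $\chi=\arg(\delta_0+m)$ and $\gamma=\arg Q(\delta_0)$. Thus $0<\chi<\theta\le\pi/2$, and \eqref{angle} reads $\gamma+\pi/2<2\theta+\chi$.

We apply Lemma \ref{L2} on the line $\Re\xi=k/2$, which passes through $\xi_0=1/\delta_0$. The residue of $F$ at $\xi_0$ is
\[
\varrho=-\frac{\delta_0+\alpha}{\delta_0+\beta}\cdot\frac{Q(\delta_0)}{\delta_0P'(\delta_0)}.
\]
As $P'(\delta_0)=2i(\delta_0+m)\Im\delta_0$, we obtain
\begin{equation}\label{res}
\arg\varrho=\gamma+\frac\pi2-\theta-\chi+\arg(\delta_0+\alpha)-\arg(\delta_0+\beta).
\end{equation}
We will choose $\alpha,\beta$ so that this is zero. The only other poles on the line are $\bar\xi_0$ and, if $k=0$, the pole $\xi=0$ with residue $1$. So it will remain to check that $\Re F\ge0$ on the line.

There, with $x=|\delta|^2$, we have $\delta+\bar\delta=kx$ and $\delta^2=kx\delta-x$. Therefore
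\begin{equation}\label{line}
\bar\delta P=(x-x_0)\,\delta(\delta+m),\qquad \bar\delta Q=E'x+(bx-q_0)\delta,\qquad E'=E+kq_0.
\end{equation}
The second identity gives $\Im(\bar\delta_0^2Q(\delta_0))=-E'x_0\Im\delta_0$. By \eqref{angle}, $-\pi<\gamma-2\theta<0$, so $E'>0$. Define
\begin{align}
U_\beta(x)&=x^{-1}\Re\bigl[\bar\delta(\bar\delta+\beta)(P+Q)\bigr]\notag\\
&=(x-x_0)\Bigl(m-\beta+\frac k2(x+\beta m+\beta kx)\Bigr)
+E'\Bigl(\beta+\frac{kx}2\Bigr)+(bx-q_0)\Bigl(1+\frac{k\beta}2\Bigr).\label{U}
\end{align}

\paragraph*{1} Suppose that $\gamma+\pi/2\le2\theta$. Take $\alpha=m$, and define $\beta\ge0$ by $\arg(\delta_0+\beta)=\gamma+\pi/2-\theta$. Then \eqref{res} vanishes and $U_\beta(x_0)=0$. Since $\arg(\delta_0+\beta)\ge\gamma$, formula \eqref{Q0} gives
\begin{equation}\label{beta}
0\le\beta\le\frac{\eps B}{\eps+bm}\le B\le m+b.
\end{equation}
The last two terms of \eqref{U} form an affine function of $x$ that vanishes at $x_0$. Consequently,
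\[
\frac{|\delta+\beta|^2}{x}\Re F=\frac{U_\beta(x)}{x-x_0}
=m+b-\beta+\frac k2\bigl(x+E'+\beta(kx+m+b)\bigr)\ge0.
\]
If $\nu>0$ and $\eps\le\nu^2$, then \eqref{beta} gives $\beta\le\eps B/E\le\nu\le m=\alpha$, as required for case \ref{cb}.

\paragraph*{2} Suppose that $2\theta<\gamma+\pi/2<2\theta+\chi$. Take $\beta=0$, and define $\alpha>m$ by $\arg(\delta_0+\alpha)=2\theta+\chi-\gamma-\pi/2$. Again \eqref{res} vanishes, and $\alpha\ge\beta$. By \eqref{line},
\[
\Re F=\frac{\Theta(x)}{(x-x_0)|\delta+m|^2},\qquad
\Theta=\bigl(m^2+(1+km)x\bigr)U_0+(\alpha-m)V,
\]
where
\begin{align*}
V(x)&=x^{-1}\Re\bigl[\bar\delta^2(\bar\delta+m)(P+Q)\bigr]\\
&=(x-x_0)\bigl(m^2+(1+km)x\bigr)+E'x\Bigl(\frac{k^2x+km}{2}-1\Bigr)+(bx-q_0)\Bigl(m+\frac{kx}{2}\Bigr).
\end{align*}
The polynomials $U_0$ and $V$ are convex. They are negative at $0$, since $U_0(0)=-(P+Q)(0)$ and $V(0)=mU_0(0)$. At $x_0$ their signs are those of $\cos(\gamma-2\theta)>0$ and $\cos(\gamma-2\theta-\chi)<0$, respectively. The choice of $\alpha$ gives $\Theta(x_0)=0$.

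Thus $U_0$ has a single positive zero $x_1<x_0$, and $V<0$ on $[0,x_0]$. Hence $\Theta<0$ on $[0,x_1]$. On $[x_1,\infty)$ the polynomial $U_0$ is increasing and convex, so $\Theta$ is convex. It follows that $\Theta$ has the sign of $x-x_0$ for all $x\ge0$, and $\Re F\ge0$. This completes the proof of cases \ref{ca} and \ref{cb}.

\subsection{Cases \ref{cc} and \ref{cd}}\label{s:box}

In the range \eqref{box} we have $\nu\ge0$, $b\le1$ and $\eps\le1/10$. Hence $P>0$ on $[1,\infty)$. If $P$ has no zeros in $\D$, then $P>0$ on $[0,\infty)$. It remains to prove \eqref{angle} when $H\le0$.

We keep the notation of Section \ref{s:neg} and put
\[
z=kx_0,\qquad y=k^2x_0=4\cos^2\theta,\qquad \tau=\frac{p_0}{\eps}=c_1(1+\nu)-\nu\le\frac{3+\nu}{2}.
\]
Then $y\le z\le x_0$ and $km\le\nu+y$. By \eqref{coef}, $y(\nu+y)\le p_0\le(3+\nu)/20$, so $y\le2/5$. In particular, $2\theta>\pi/2$, and \eqref{angle} is equivalent to the positivity of
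\[
I=-\frac1{\eps x_0}\Re\bigl[Q(\delta_0)\bar\delta_0^2(\bar\delta_0+m)\bigr].
\]
From $P(\delta_0)=0$ we get $Q(\delta_0)=\eps(\delta_0+B-b\tau/\delta_0)$. Expanding gives
\begin{gather*}
I=x_0(1-y)-\frac{\nu z}2+(b+\nu)\Bigl[\nu\Bigl(1-\frac y2\Bigr)+z\Bigl(\frac52-y\Bigr)\Bigr]+b\tau I_1,\\
I_1=1-2y+\frac{y^2}2-\frac{km(3-y)}2.
\end{gather*}
For fixed $P$ this is affine in $b$. It is positive for $b=0$, and also for $b=1$ if $I_1\ge0$. If $b=1$ and $I_1<0$, replace $x_0$ and $z$ by $y$, $km$ by $\nu+y$, and $\tau$ by $(3+\nu)/2$. None of these replacements increases $I$, and we obtain
\[
4I\ge\nu^2-3\nu+6-y(\nu^2-2\nu+7)-2y^2(1+\nu)\ge\tfrac3{25}(5\nu^2-21\nu+24)>0.
\]
This proves case \ref{cc}.

In case \ref{cd}, the matrix $\Lambda$ in \eqref{explicit} has an eigenvalue of modulus greater than $1$, while $s_n$ is bounded. Any trajectory with a large enough component in the corresponding mode is unbounded. Theorem \ref{T1} is proved. \qed

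\subsection{Proof of Theorem \ref{T2}}\label{s:cycle}

Now $k=1$ and $\theta=\pi/2-\pi/N$. By \eqref{res} with $\alpha=\beta$, the residue $\varrho$ of $\delta T$ at $\xi_0$ has the argument $\gamma+\pi/2-\theta-\chi$. Since \eqref{angle} is reversed, this lies in $(\theta,3\pi/2)$. We can therefore choose $\psi\in(-\pi/2,\pi/2)$ with
\[
|\arg\varrho-\psi-\pi|<\pi/N.
\]
The derivatives $\partial_\kappa P=1$ and $\partial_\eps P=-(\delta_0+\nu)$ are linearly independent over $\mathbb R$. So a small change of $\kappa$ and $\eps$ moves the pole to $\xi_0-te^{i\psi}$, for any small $t>0$. After this change $P$ has no zeros in $\D$. As $t\to0$, the number $-\delta_0T(\delta_0)$ tends to infinity, and its argument has a limit in $(-\pi/N,\pi/N)$. The values of $T$ at the other frequencies $2\pi j/N$, $j\not\equiv\pm1$, stay bounded.

Take the square wave
\[
s_n=\rho\,\operatorname{sign}\sin\frac{\pi(2n+1)}N,
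\]
and let $Z_n$ be the periodic solution of \eqref{explicit} that it drives. Then $d=\delta(u-s)=-\delta Ts$. The fundamental harmonic of $s$ is a positive multiple of $\sin(\pi(2n+1)/N)$, and a phase shift smaller than $\pi/N$ changes none of its signs. For small $t$ this harmonic dominates $d$, so $d_ns_n>0$ for all $n$. Hence $s_n=\Phi_\rho(s_n+d_n)$, which is \eqref{stop}. The saturation is strict, so nearby trajectories have the same sequence $s_n$ for $n\ge1$. Since $\Lambda$ is stable, the orbit is asymptotically stable.

For the last assertion take $\nu=1$, $q=0$, $\eps=x_0^2$ and $\kappa=x_0+2x_0^2$, where $x_0=4\sin^2(\pi/N)$. Then \eqref{coef} holds with $k=1$ and $m=1+x_0$, and $Q=(\delta+1)(b\delta+\eps)$. As $b\to\infty$, we have $\gamma\to\theta+\arg(\delta_0+1)>\theta+\chi$. Thus \eqref{angle} is reversed for large $b$. Near an equilibrium with $|s|<\rho$, the quantity $u-s$ is constant, and the motion is governed by $P+Q=\delta(\delta+1)(\delta+b)+\kappa$. For large $b$ its zeros lie in the left half-plane. \qed

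\subsection{Proof of Theorem \ref{T3}}\label{s:circle}

We first prove a bifurcation result. An angle $\omega_*$ is called badly approximable if $\operatorname{dist}(n\omega_*,\pi\mathbb Z)\ge c/n$ for some $c>0$ and all $n\ge1$. Such angles are dense.

\begin{lemma}\label{L3}
Consider the map of $\mathbb C\times\mathbb R\times\mathbb R^l$ given by
\begin{equation}\label{modal}
\begin{gathered}
\mathcal F(\zeta,x,z)=(\lambda\zeta-a_1d,\ x-a_0d,\ Jz-a_2d),\\
d=\frac{\tau-\Phi_1(\tau)}g,\qquad \tau=\Re(\lambda\zeta)+x+\ell Jz,
\end{gathered}
\end{equation}
where $\ell$ is a linear functional. Let the coefficients range over a compact set on which $J$ has spectral radius less than $1$ and
\begin{equation}\label{super}
0<a_0<g,\qquad 0<\Re a_1<g.
\end{equation}
Let $\omega_*$ be badly approximable. If $\eta>0$ is small, $\lambda=(1+\eta^3)e^{i\omega}$ and $|\omega-\omega_*|\le\eta^{5/2}$, then $\mathcal F$ has an attracting invariant Lipschitz circle, on which it is a homeomorphism. Its rotation angle equals $\omega+O(\eta^3)$ and depends continuously on $\omega$ and the coefficients.
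\end{lemma}

\begin{proof}
{\bf 1.} Put $a_*=\Re a_1$, $\zeta=(1+r)e^{i\varphi}$, and
\[
Y_\pm=\eta^{-2}\Bigl(\frac r{a_*}\pm\frac x{a_0}\Bigr),\qquad Y_0=\eta^{-2}z,\qquad Y=(Y_+,Y_-,Y_0).
\]
We consider bounded $Y$; the constants in $O(\cdot)$ may depend on the bound. An iteration consists of a linear step and a correction proportional to $d$. The linear step adds $\omega$ to $\varphi$, adds $\eta/a_*+O(\eta^3)$ to $Y_\pm$, and applies $J$ to $Y_0$.

After the linear step, $|\tau|\ge1$ is possible only if $\varphi=\eta\psi$ or $\varphi=\pi+\eta\psi$ with $|\psi|\le C$, where $C\ge1$ depends on the bound for $Y$. We call such an iteration {\em critical}, of sign $+$ or $-$ respectively. At a critical iteration,
\[
\pm\tau-1=\eta^2\Bigl(\frac{a_*+a_0}2Y_\pm+\frac{a_*-a_0}2Y_\mp\pm\ell Y_0-\frac{\psi^2}2\Bigr)+O(\eta^4).
\]
The correction changes $\varphi$ by $O(\eta^2)$ and $Y_\mp$ by $O(\eta)$. It changes $Y_0$ by at most a fixed multiple of $|Y|$, and it acts on $Y_\pm$ by
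\begin{equation}\label{kick}
Y_\pm\mapsto\min\Bigl\{Y_\pm,\ k_1Y_\pm+k_2Y_\mp+\frac{\psi^2\mp2\ell Y_0}g\Bigr\}+O(\eta).
\end{equation}
Here $k_1=1-(a_*+a_0)/g$ and $k_2=(a_0-a_*)/g$. By \eqref{super},
\[
k_*=|k_1|+|k_2|=\max\{|1-2a_*/g|,\ |1-2a_0/g|\}<1.
\]

{\bf 2.} If two consecutive critical iterations are $n\le1/\eta$ steps apart, then $\operatorname{dist}(n\omega_*,\pi\mathbb Z)=O(\eta)$. Hence they are at least $c'/\eta$ steps apart, with $c'>0$. In particular, $Y_0=O(\eta)$ just before every correction except possibly the first.

Also, $O(1/\eta)$ steps contain $O(1)$ critical iterations, and during these steps $\varphi$ deviates from the rotation by $\omega_*$ by $O(\eta^{3/2})$. Since $\omega_*$ is badly approximable, there is $L=L(\omega_*)$ such that any $\lfloor L/\eta\rfloor$ consecutive points of this rotation are $\eta/2$-dense in the circle. Every block of $\lfloor L/\eta\rfloor$ steps therefore contains critical iterations of both signs with $|\psi|\le1$.

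{\bf 3.} Let $M=\max|Y_\pm|$ at the start of a block that comes after the first critical iteration, and put $v=L/a_*$. We neglect errors that tend to zero with $\eta$. By \eqref{kick}, corrections do not increase $\max|Y_\pm|$, so this quantity stays below $M+v$ throughout the block. At the end of the block,
\[
\min\{-M+v,\ -k_*(M+v)\}\le Y_\pm\le k_*(M+v)+1/g+v.
\]
The upper bound uses the critical iterations with $|\psi|\le1$. The new value of $M$ is thus at most $\max\{M-v,\ k_*M+2v+1/g\}$.

The first correction increases $|Y|$ by at most a fixed factor. So an orbit starting with $|Y|\le R$ stays in a ball $|Y|\le C_0(R+1)$, which justifies the assumed boundedness. After a number of blocks depending on $R$, it enters and remains in a ball whose radius does not depend on $R$. Fix $R$ larger than this radius, and let $\mathcal A=\{|Y|\le R\}$. Then, for some $L_1$,
\begin{equation}\label{trap}
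\mathcal F^n(\mathcal A)\subset\operatorname{int}\mathcal A\qquad\text{for all }n\ge L_1/\eta.
\end{equation}
The variable $Y_\pm$ grows by $v$ in each block without a nonzero correction of sign $\pm$. Since it is bounded, there is $L_2$ such that any $\lfloor L_2/\eta\rfloor$ consecutive steps contain nonzero corrections of both signs.

{\bf 4.} Use the coordinates $(\varphi,y)$, where $y=\eta^2Y$. The map is piecewise linear, so its iterates have one-sided directional derivatives given by the chain rule. The derivative of a correction enters whenever the correction is nonzero, and it enters only at critical iterations. Up to an error $O(\eta)(|\dot\varphi|+|\dot y|)$, it changes $\dot\varphi$ and $\dot y_0$ by at most a fixed multiple of $|\dot y|$, preserves $\dot y_\mp$, and acts by
\[
\dot y_\pm\mapsto k_1\dot y_\pm+k_2\dot y_\mp\mp2\ell\dot y_0/g.
\]
The last term is negligible except at the first critical iteration. After that, $\max|\dot y_\pm|$ does not increase, and it is multiplied by at most $k_*$ once both signs have occurred.

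Take $N=\lfloor L_3/\eta\rfloor$, with $L_3\ge L_1+1$ a sufficiently large constant. Only $O(1)$ corrections occur in $N$ steps. Integrating the derivative along segments in the lift of $\mathcal A$, we find that for small $\eta$ the map $\mathcal F^N:(\varphi,y)\mapsto(\varphi',y')$ satisfies
\begin{equation}\label{cone}
|\Delta y'|\le\tfrac12|\Delta y|+C\eta|\Delta\varphi|,\qquad
|\Delta\varphi'-\Delta\varphi|\le C|\Delta y|+C\eta|\Delta\varphi|.
\end{equation}

{\bf 5.} Consider graphs $y=\Upsilon(\varphi)$ in $\mathcal A$ with Lipschitz constant at most $4C\eta$. By \eqref{trap} and \eqref{cone}, $\mathcal F^N$ maps each such graph homeomorphically onto another one. It multiplies the vertical distance from a point of $\mathcal A$ to the graph by at most $1/2+4C^2\eta<1$. The graph transform is therefore a contraction. Its fixed point $\Gamma$ attracts $\mathcal A$ uniformly and depends continuously on the parameters.

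The set $\mathcal F(\Gamma)=\mathcal F^{N+1}(\Gamma)$ lies in $\mathcal A$ and is invariant under $\mathcal F^N$, so it lies in $\Gamma$. Since $\mathcal F^N$ is a homeomorphism of $\Gamma$, so is $\mathcal F$. Corrections change $\varphi$ by $O(\eta^2)$ at most once in $c'/\eta$ steps. Hence the rotation angle is $\omega+O(\eta^3)$. It is continuous because the circle map is.
\end{proof}

We return to the model, and take $\rho=1$ without loss of generality. Put $D=P+\mu Q$ and $d=\delta(u-s^1)$. Since $s=\mu s^1$, system \eqref{normal} is a linear system for $(Z,u-s^1)\in\mathbb R^4$ driven by $d$, with the output
\[
s^1=-\frac{P}{\delta D}\,d.
\]
Its multipliers are $1$ and the numbers $1/(1-\delta_j)$, where $\delta_j$ now denote the zeros of $D$. If $\tau$ is the value that $s^1_n$ would take for $d_n=0$, then $s^1_n=\tau-gd_n$ with $g=P(1)/D(1)$. For $g>0$, relation \eqref{stop} therefore means that $d_n=(\tau-\Phi_1(\tau))/g$.

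Suppose that $D$ has a negative zero and a nonreal zero $\delta_1$, and let $r_1\ne0$ be the residue of $P/(\delta D)$ at $\delta_1$. In modal coordinates the model takes the form \eqref{modal}, with $l=1$, $0<J<1$ and
\[
\lambda=\frac1{1-\delta_1},\qquad a_0=\frac{P(0)}{D(0)}\in(0,1),\qquad a_1=2\lambda r_1.
\]

The Hurwitz determinant of $D$ equals
\[
H-\mu b(\eps-\nu^2)+\mu^2bE.
\]
By hypothesis, it changes sign at a point $\mu_1$ with $0<\mu_1<(\eps-\nu^2)/(2E)<1/2$. For $\mu=\mu_1$ we have $D=(\delta^2+X)(\delta+m_1)$, where
\[
X=p_1+\mu E,\qquad m_1=\nu+\mu b,\qquad Xm_1=p_0+\mu(bp_1+\eps B).
\]
At $\delta_1=i\sqrt X$ we have $P=-\mu Q$ and $Q=\eps B-\mu bE+E\delta_1$. Hence
\[
2\Re r_1=\frac{\mu(\eps B-\mu bE)m_1+\mu EX}{X(X+m_1^2)}.
\]
This number is positive because $\mu E<\eps$. It is less than $1$ because $\mu\eps B<Xm_1$ and $\mu E<X$.

Now apply the rescaling \eqref{scale}. It multiplies the zeros of $D$ by $h$ and leaves $a_0$ and $r_1$ unchanged, while $g\to1$ and $\lambda\to1$ as $h\to0$. The real part of $\delta_1$ changes sign at $\mu_1$. So for small $h$ there is $\mu=\mu(h)\to\mu_1$ with $|\lambda|=1$, and \eqref{super} holds at this point.

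Fix such $h$ and $\mu$. The derivatives $\partial_\kappa D=1$ and $\partial_qD=\delta+\mu b$ are linearly independent over $\mathbb R$ at the nonreal zero. Hence $\lambda$ is a local coordinate in the $(\kappa,q)$-plane. Choose a badly approximable $\omega_*$ close to $\arg\lambda$ and a small $\eta$, and let $\lambda$ run over the arc
\[
(1+\eta^3)e^{i\omega},\qquad |\omega-\omega_*|\le\eta^{5/2}.
\]
Lemma \ref{L3} gives an attracting circle along this arc, and for all parameters near its interior points. At the two ends of the arc the rotation angle lies on opposite sides of $\omega_*$. It therefore equals $\omega_*$ at an interior point, where the rotation number $\omega_*/2\pi$ is irrational.

The inequalities $P(0)>0$ and $H>0$ survive these small changes of parameters. By Theorem \ref{T1}\ref{ca}, the model is globally stable for $\mu=0$ and $\mu=1$. \qed

\end{document}
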